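\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\hG}{\widehat G}

\begin{document}

\title[Extensions for punctured surfaces]{Extensions in Jacobian Algebras and Cluster Categories of Punctured Surfaces}
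\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an unpunctured marked surface, \c{C}anak\c{c}\i{} and Schroll described the extensions between string objects, in the cluster category and over the Jacobian algebras, by smoothing crossings. We treat all marked surfaces with non-empty boundary and any number of punctures, in characteristic different from two. Every crossing of two tagged curves gives two triangles whose middle terms are its two smoothings. These triangles, with two further ones in a single special case, give bases of the extension spaces in the cluster category. For every tagged triangulation we determine the extension space over the Jacobian algebra by explicit linear equations. For admissible triangulations we deduce a basis of smoothings and a dimension formula. An example shows that both can fail for other triangulations.
\end{abstract}

\maketitle

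\section{Introduction}

\parskip5pt
\parindent0pt

The cluster algebra of a marked surface has one cluster variable for each tagged arc \cite{FST}. The product of two crossing arcs is a sum of two terms, one for each way of smoothing a crossing. These are the skein relations; see \cite{MW}, and \cite{BKK} for tagged arcs. The surface also has a cluster category $\C$ \cite{A}, and each tagged triangulation $T$ has a Jacobian algebra $J(T)$ \cite{L}. It is natural to expect the two terms of a skein relation to be the middle terms of two extensions.

For unpunctured surfaces this is well understood. The algebras $J(T)$ are gentle \cite{ABCP}, the indecomposable objects of $\C$ are given by curves \cite{BZ}, and the dimension of $\Ext^1_\C$ between string objects is the number of crossings \cite{ZZZ}. \c{C}anak\c{c}\i{} and Schroll \cite{CS} showed that one smoothing of each crossing is the middle term of a triangle, and that so is the other unless the crossing has a self-crossing overlap. Under the same restriction they obtained a basis and a dimension formula for $\Ext^1_{J(T)}$. The restriction has since been removed. For the cluster category this is contained in the work of Christ \cite[Section 6.3]{Ch}, and bases of $\Ext^1$ over all gentle algebras are given in \cite{CPS,BDMTY}.

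Less is known when there are punctures. Qiu and Zhou \cite{QZ} computed the dimension of $\Ext^1_\C$ between tagged curves, and Amiot and Plamondon \cite{AP} classified the indecomposable objects. Dom\'inguez and Garc\'ia Elsener \cite{DG} found the middle terms of all extensions between indecomposables for the once-punctured disc, and gave examples on other surfaces. Cones of certain morphisms in derived categories of skew-gentle algebras are described in \cite[Section 6.4]{QZZ}. Note that $J(T)$ is skew-gentle if $T$ is \emph{admissible}, meaning that every puncture lies inside a self-folded triangle. In general it is neither skew-gentle nor special biserial.

In this paper we allow any marked surface with non-empty boundary, any two tagged curves $\gamma,\delta$, and any tagged triangulation. The curves may coincide and may cross themselves. Two ends in different directions at the same puncture count as a crossing if their tags differ. We call $\gamma$ and $\delta$ \emph{opposite} if both ends of $\gamma$ are at punctures and $\delta$ is obtained by changing both tags. We write $X_\gamma$ and $M(\gamma)$ for the object and the module of $\gamma$. Our main result on the cluster category is the following.

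{\bf Theorem \ref{Triangles}.} {\it Every crossing $x$ of $\gamma$ and $\delta$ gives non-split triangles
\[
X_\delta\to E_x\to X_\gamma\to X_\delta[1]\qquad\text{and}\qquad X_\gamma\to E'_x\to X_\delta\to X_\gamma[1],
\]
where $E_x$ and $E'_x$ are the two smoothings of $x$. The triangles of the first kind form a basis of $\Ext^1_\C(X_\gamma,X_\delta)$. If the curves are opposite, one has to add the almost split triangle and a triangle with middle term zero.}

Over the Jacobian algebra a new phenomenon appears. In \cite{CS} each crossing either contributes to $\Ext^1_{J(T)}$ or does not. With punctures, a linear combination of crossings may contribute although none of its terms does. Let $V(\gamma,\delta)$ be the vector space with one coordinate for each crossing. In Definition~\ref{Obstruct} we say when an arc \emph{obstructs} a crossing; this is a condition on the cyclic order of six points.

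{\bf Theorem \ref{Jacobian}.} {\it Let $T$ be any tagged triangulation, and suppose that $M(\gamma)$ is not projective and $M(\delta)$ is not injective. Then $\Ext^1_{J(T)}(M(\gamma),M(\delta))$ is the subspace of $V(\gamma,\delta)$ on which the signed sums \eqref{equations} over obstructed crossings vanish. If the curves are opposite, the almost split sequence adds one dimension.}

For admissible triangulations the equations decouple, and the result takes the same form as in \cite{CS}.

{\bf Corollary \ref{Dimension}.} {\it Let $T$ be admissible and $\gamma,\delta\notin T$. The smoothings of the unobstructed crossings, together with the almost split sequence if the curves are opposite, give a basis of $\Ext^1_{J(T)}(M(\gamma),M(\delta))$. If $\kappa$ is the number of $3$-cycle crossings, then
\[
\dim\Ext^1_{J(T)}(M(\gamma),M(\delta))+\dim\Ext^1_{J(T)}(M(\delta),M(\gamma))=\Int(\gamma,\delta)-\kappa .
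\]}

This does not extend to all triangulations. In Section~\ref{Example} we give curves with $4n+1$ crossings and an extension space of dimension $4n-1$ which contains the class of no single crossing.

Our method is to work in the universal cover of the surface, with the punctures treated as cone points of order two as in \cite{AP}. We use an equivariant form of the cluster category of a cyclic poset of Igusa and Todorov \cite{IT}. It is realised by modules over the boundary, in the manner of \cite{DL,JKS}, and is compared with $\C$ in the Appendix. Each triangle then comes from the octahedral axiom, applied at one of the four ends of the crossing. When all four ends are punctures the end has to be chosen with care, and an estimate in hyperbolic geometry shows that a suitable one exists.

We do not treat closed surfaces, or band objects as end terms. For non-admissible $T$ we determine the extension space, but we do not give the middle term of every solution of the equations.

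\section{Background on marked surfaces, cluster categories and Jacobian algebras}

The field $k$ is algebraically closed. If the surface has punctures, we assume that $\operatorname{char}k\neq2$.

\subsection{Bordered marked surfaces}

Let $S$ be a marked surface in the sense of \cite{FST}, with non-empty boundary. Fix an admissible triangulation $T_0$; one exists by \cite[Lemma A.1]{QZ}. Remove the self-folded triangles, and fold each loop which bounded one of them onto itself. This makes $S$ an orbifold with a cone point of order two at each puncture. Realise the remaining triangles as ideal hyperbolic triangles, glued without shear. The universal cover $\widetilde S$ is then a convex union of triangles of the Farey tessellation. The deck group $G\subseteq\mathrm{PSL}_2(\mathbb Z)$ acts freely on these triangles, and only finitely many of them share a vertex.

Let $\Z$ be the set of their ideal vertices. Intervals in the circle at infinity are taken anticlockwise. Lifts of punctures are again called punctures, and $\sigma_P\in G$ is the half-turn about the puncture $P$. We use the following standard facts.
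\begin{itemize}
\item $G$ acts freely on $\Z$. Each $z\in\Z$ has a predecessor $z^-$ and a successor $z^+$. The geodesics from $z$ to $z^+$, called \emph{sides}, form the boundary of $\widetilde S$.
\item Every element of $G$ other than $1$ and the $\sigma_P$ is hyperbolic. The ends of its axis are not in $\Z$, and are limits of $\Z$ from both directions. For such an end $u$ we put $u^\pm=u$. Two axes with a common end coincide.
\item The punctures lie in the $\mathrm{PSL}_2(\mathbb Z)$-orbit of $\sqrt{-1}$. So any two of them are at distance at least $\operatorname{arccosh}(3/2)>\log2$.
\end{itemize}

\begin{Definition}
A \emph{node} is a point of $\Z$, or a puncture with a tag $\pm1$. For a node $A$, let $A[1]$ be $A^-$ if $A\in\Z$, and $A$ with its tag changed otherwise.

A \emph{segment} $\alpha=AB$ is the geodesic between two nodes at different places, and $\alpha[1]=A[1]B[1]$. Its \emph{line} $\ell_\alpha$ is the complete geodesic containing it. Let $H_\alpha$ be the group generated by the half-turns about those ends of $\alpha$ which are punctures. The tags define a character $\chi_\alpha\colon H_\alpha\to\{\pm1\}$.

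A \emph{(tagged) curve} is a segment which is not a side and has no puncture in its interior. Curves in the same $G$-orbit are lifts of the same curve in $S$.
\end{Definition}

If $\alpha$ has an end in $\Z$, then both ends of $\ell_\alpha$ are in $\Z$. Otherwise $\ell_\alpha$ is an axis and $H_\alpha$ is infinite dihedral. Write $\ell^\pm$ for the line obtained by applying $u\mapsto u^\pm$ to both ends of $\ell$. Then $\ell_{\alpha[1]}=\ell_\alpha^-$. For a curve $\gamma$, the group $H_\gamma$ is the full stabiliser of $\ell_\gamma$.

Our curves are the geodesic form of the tagged curves of \cite{QZ}. As usual, distinct tagged arcs straighten to distinct curves, and compatible arcs straighten to simple curves whose interiors do not cross.

\begin{Definition}\label{Crossing}
Let $\gamma,\delta$ be curves. A \emph{crossing} of $\gamma$ and $\delta$ is a double coset $H_\gamma gH_\delta$ such that $\ell_\gamma$ and $g\ell_\delta$ cross. If they cross at a puncture $P$, we require that $\chi_\gamma(\sigma_P)\neq\chi_{g\delta}(\sigma_P)$. Let $\Int(\gamma,\delta)$ be the number of crossings, increased by $2$ if the curves are opposite. The \emph{smoothing} of a crossing $x$ of the ordered pair $(\gamma,\delta)$ is defined as follows.

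(1) If $x$ is not at a puncture, choose lifts $\gamma=AC$ and $\delta=BD$ through $x$, with $A,B,C,D$ in anticlockwise order. The smoothing consists of $AB$ and $CD$.

(2) If $x$ is at a puncture, choose lifts $\gamma=OA$ and $\delta=O[1]B$ such that the anticlockwise angle from $\gamma$ to $\delta$ at $O$ is less than $\pi$. The smoothing is $AB$.
\end{Definition}

Exchanging $\gamma$ and $\delta$ gives the other smoothing of $x$. If $\gamma=\delta$, each self-crossing is counted twice, as in \cite{CS}.

\subsection{Cluster categories of marked surfaces}

Let $\C$ be the cluster category \cite{A} of the quiver with potential of $T_0$. It is Hom-finite, Krull--Schmidt and $2$-Calabi--Yau. We attach an object of $\C$ to every segment.

Identify the circle at infinity with $\mathbb R/\mathbb Z$. A \emph{lift} of a line is a pair of real numbers $(a,c)$ over its two ends with $a<c<a+1$. Lifts are ordered componentwise. The lifts of one line form an orbit of $\rho\colon(a,c)\mapsto(c,a+1)$. Let $\Pi$ be the poset of lifts of lines with ends in $\Z$. The lifts of sides form a subposet $\partial\Pi$, the union of the two chains
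\[
x_a=(a,a^+),\qquad y_c=(c^+-1,c).
\]
Let $\hG$ be the group generated by $\rho$ and the lifts to $\mathbb R$ of the elements of $G$, acting diagonally. Then $\rho$ is central and $\hG/\langle\rho\rangle=G$. Each element of $H_\alpha$ has a unique preimage which fixes the lifts of $\ell_\alpha$, so we regard $H_\alpha$ as a subgroup of $\hG$. The half-turns in it exchange the two chains.

Let $\mathcal A$ be the abelian category of $\hG$-equivariant contravariant functors from $\partial\Pi$ to vector spaces. For a lift $p=(a,c)$ of a line, let $k_p$ be the subfunctor of the constant functor $k$ with support
\[
\{b\in\partial\Pi: b\le p\}=\{x_i:i\le a\}\cup\{y_j:j\le c\}.
\]
Define objects of $\mathcal A$ by
\[
L_p=\Ind_1^{\hG}k_p\quad(p\in\Pi),\qquad X_\alpha=\Ind_{H_\alpha}^{\hG}(k_q\otimes\chi_\alpha)\quad(q\text{ a lift of }\ell_\alpha).
\]
The $L_b$ with $b\in\partial\Pi$ are projective generators. Let $\mathcal D$ be the idempotent completion of the quotient of $D^b(\mathcal A)$ by the thick subcategory which they generate. Thus sides give zero objects of $\mathcal D$. The following is proved in the Appendix.

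\begin{Proposition}\label{Embedding}
There is a fully faithful triangle functor $\C\to\mathcal D$ which takes the summands of the canonical cluster tilting object to the $X_t$ with $t\in T_0$. Its image contains every $L_p$.
\end{Proposition}

We identify $\C$ with its image.

\subsection{Morphisms between segments}

For lifts $p=(a,c)$ and $q=(b,d)$ of lines, write
\[
p\prec q\quad\text{if}\quad p\le q,\quad b^+<c\quad\text{and}\quad d^+<a+1 .
\]
For $p\in\Pi$ this says that $p\le q$ and that no element of $\partial\Pi$ lies between them. Write $\ell\leadsto m$ if $\ell$ and $m$ have lifts $p\prec q$; then $p$ determines $q$. This happens exactly when $\ell$ crosses $m^+$, or $\ell=m$ is an axis. Put $\langle\ell,m,n\rangle=1$ if these lines have lifts $p\le q\le r$ with $p\prec r$, and $\langle\ell,m,n\rangle=0$ otherwise.

Let $R_q$ be the contravariant functor on $\Pi$ with value $k$ at those $p$ with $p\prec q$, with value $0$ elsewhere, and with identity maps within its support. For $X\in\mathcal D$ define an equivariant functor $RX$ on $\Pi$ by
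\[
RX(p)=\Hom_{\mathcal D}(L_p,X).
\]
The functor $R$ is homological. It reflects isomorphisms in $\C$, since the $L_p$ generate $\C$.

\begin{Lemma}\label{Rectangles}
{\rm(1)} $RX_\alpha=\Ind_{H_\alpha}^{\hG}(R_q\otimes\chi_\alpha)$, and $R(X_\alpha[1])\cong RX_{\alpha[1]}$.

{\rm(2)} $\Hom(R_p,R_q)$ is zero unless $p\prec q$. In that case it is spanned by the map which is the identity on the common support.

{\rm(3)} $\Hom(-,R_q)$ is exact on the functors on $\Pi$ which vanish on $\partial\Pi$.
\end{Lemma}

\begin{proof}
(1) For $p,p'\in\Pi$ there is an exact sequence
\begin{equation}\label{MV}
0\to k_{p\wedge p'}\to k_p\oplus k_{p'}\to k_{p\vee p'}\to0 .
\end{equation}
For $p=(a,c)$ put $\Omega p=(c^+-1,a^+)$. Then $p=x_a\vee y_c$ and $\Omega p=x_a\wedge y_c$, which gives
\[
0\to L_{\Omega p}\to L_{x_a}\oplus L_{y_c}\to L_p\to0 .
\]
The space $\Hom(k_p,k_q)$ is $k$ if $p\le q$, and zero otherwise. Every element of $\partial\Pi$ above $\Omega p$ is above $x_a$ or $y_c$. So these sequences stay exact under $\Hom(-,L_b)$ for $b\in\partial\Pi$, and they splice to a complete projective resolution of $L_p$. Hence for $X\in\mathcal A$ the space $\Hom_{\mathcal D}(L_p,X)$ is $\Hom_{\mathcal A}(L_p,X)$ modulo the maps which factor through projectives; see \cite{Bu}. This gives the first formula.

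We also get $R(X[1])(p)=RX(\Omega p)$. The inclusion $k_{\Omega p}\to k_{x_a}\oplus k_{y_c}$ has components $1$ and $-1$, so the action is twisted by $-1$ on the elements which exchange the two chains. This changes the tags and gives the second formula.

(2) For $p\in\Pi$ this is Yoneda's lemma. If $p$ lifts an axis, then $R_p$ is the direct limit of the $R_{p'}$ with $p'\in\Pi$ and $p'\le p$, and the claim follows.

(3) Let $q=(b,d)$ and $q^\circ=(d^{++}-1,b^{++})$. The support of $R_q$ is $\{p:q^\circ\le p\le q\}$. If $p\ge q^\circ$ and $p\not\le q$, then an element of $\partial\Pi$ lies between $q^\circ$ and $p$. So $\Hom(\Phi,R_q)$ is dual to the direct limit of the $\Phi(p)$ with $p\ge q^\circ$, which is exact in $\Phi$.
\end{proof}

A line with ends in $\Z$ meets only finitely many triangles. So it crosses only finitely many translates of $\ell_\alpha$, and the direct sum in (1) is also a direct product. By (2), the equivariant maps $RX_\alpha\to RX_\beta$ are therefore the functions $v\colon G\to k$ with
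\begin{equation}\label{functions}
\begin{gathered}
v(hgh')=\chi_\alpha(h)v(g)\chi_\beta(h')\quad(h\in H_\alpha,\ h'\in H_\beta),\\
v(g)=0\quad\text{unless }\ell_\alpha\leadsto g\ell_\beta .
\end{gathered}
\end{equation}
The composite with $v'\colon RX_\beta\to RX_{\alpha'}$ is
\begin{equation}\label{convolution}
(v'v)(g)=\sum_{f\in G/H_\beta}\langle\ell_\alpha,f\ell_\beta,g\ell_{\alpha'}\rangle\,v(f)\,v'(f^{-1}g).
\end{equation}

Let $e=e_{\alpha,\beta}$ be the function \eqref{functions} with support $H_\alpha H_\beta$ and $e(1)=1$. If there is no such function, put $e=0$. Identifying $X_{g\beta}$ with $X_\beta$, the maps $e_{\alpha,g\beta}$ span all maps. The shift takes $e_{\alpha,\beta}$ to $\pm e_{\alpha[1],\beta[1]}$. Grouping the terms of \eqref{convolution} by double cosets gives
\begin{equation}\label{Mackey}
e_{\beta,\alpha'}\,e_{\alpha,\beta}=\sum_h n_h\,\langle\ell_\alpha,\ell_\beta,h\ell_{\alpha'}\rangle\,e_{\alpha,h\alpha'}
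\end{equation}
when both factors are non-zero. Here $h$ runs through $(H_\alpha\cap H_\beta)\backslash H_\beta/(H_\beta\cap H_{\alpha'})$, the $n_h$ are integers, and $n_1=1$ if $H_\alpha\cap H_{\alpha'}\subseteq H_\beta$.

\begin{Lemma}\label{Staircase}
Let $z\in\Z$, and suppose that the rays from $z$ through the nodes $A$ and $B$ end at $u$ and $w$, where $z<u<w<z+1$. Then there is a triangle
\[
X_{zA}\to X_{zB}\to X_{A[1]B}\to X_{zA}[1],
\]
and $R$ takes each of its maps to a multiple of $e$ by a non-zero scalar.
\end{Lemma}

\begin{proof}
Put $H=H_{A[1]B}$, $q_0=(z,u)$ and $q_1=(z,w)$. Put $q_{-1}=(u^-,u)$ if $A\in\Z$, and $q_{-1}=\sigma_Aq_1$ otherwise. In both cases $q_0=q_{-1}\wedge q_1$. Extend this sequence as far as possible by the rules $q_{-j}=\sigma_Aq_j$ and $q_{2-j}=\sigma_Bq_j$, using those half-turns which exist. Along the sequence the first coordinate weakly decreases, the second weakly increases, and $q_{2i}=q_{2i-1}\wedge q_{2i+1}$. The supremum $q$ of the $q_j$ is a lift of $\ell_{A[1]B}$. Consider
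\[
0\to\bigoplus_{j\text{ even}}k_{q_j}\to\bigoplus_{j\text{ odd}}k_{q_j}\to k_q\to0 .
\]
The first map includes each summand in its two neighbours, and the second is the alternating sum of the inclusions. At $b\in\partial\Pi$, the set of $j$ with $b\le q_j$ is an interval whose finite ends are odd. So the sequence at $b$ is zero or the augmented chain complex of a path, and it is exact.

Let $H$ permute the summands, and twist the action by the tags of $A$ and $B$. The alternating signs are reversed by $\sigma_A$ and preserved by $\sigma_B$, so the cokernel is $k_q\otimes\chi_{A[1]B}$. Induction to $\hG$ gives the triangle, because $q_{-1}\in\partial\Pi$ when $A\in\Z$. Its first two maps are as claimed.

The image of the third map under $R$ respects the decomposition by cosets of $H$, so it is $\lambda e$ for some $\lambda\in k$. Suppose that it is zero. Then $R_q$ is a quotient of the sum of the $R_{q_j}$ with $j$ odd. Evaluate at $q$, or just below $q$ in the case of an axis. We find that $q\in\partial\Pi$ or that $q$ is one of these $q_j$. Hence $A[1]B$ or $zA$ is a side, and $e=0$.
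\end{proof}

If $\alpha$ has an end in $\Z$, then $X_\alpha$ is a summand of some $L_p$. By the lemma, every other $X_\alpha$ is the cone of a map between two such objects. So all $X_\alpha$ lie in $\C$.

\begin{Lemma}\label{Full}
Let $Y\in\C$ satisfy $RY\cong RX_\beta$. Then $R\colon\Hom_\C(X_\alpha,Y)\to\Hom(RX_\alpha,RY)$ is surjective. It is bijective if $\alpha$ or $\beta$ has an end in $\Z$, or if $\alpha$ and $\beta$ are curves in different $G$-orbits. If $\alpha=\beta$ is a curve, its kernel has dimension at most one.
\end{Lemma}

\begin{proof}
If $\alpha$ has an end in $\Z$, this is Yoneda's lemma. Otherwise take a triangle $U_0\to U_1\to X_\alpha\to U_0[1]$ from Lemma~\ref{Staircase}. Let $q$ lift $\ell_\beta$, put $H=H_\beta$, and put $E(X)=\Hom(RX,R_q)\otimes\chi_\beta$. Then $E(X)^H$ is the space of equivariant maps $RX\to RY$. By Lemma~\ref{Rectangles}(3) there is an exact sequence of $H$-modules
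\[
E(X_\alpha[1])\to E(U_1[1])\to E(U_0[1])\to E(X_\alpha)\to E(U_1)\to E(U_0).
\]
As $\operatorname{char}k\ne2$, we have $\mathrm H^2(H,-)=0$. So after taking invariants, the homology at any term is a subquotient of $\mathrm H^1$ of the term two places to its left.

The module $E(U_1[1])$ is a product of modules coinduced from finite subgroups, and its $\mathrm H^1$ vanishes. Compare the invariants with the long exact sequence of $\Hom_\C(-,Y)$. A diagram chase shows that $R$ is surjective, and that its kernel is a subquotient of $\mathrm H^1(H,E(X_\alpha[1]))$. This is zero if $H$ is finite.

Let $\alpha$ and $\beta$ be curves between punctures. Then $E(X_\alpha[1])$ is a product of the same kind, except for one factor when $\ell_\beta\in G\ell_\alpha$. In that case we may assume that $\ell_\alpha=\ell_\beta$, and the factor is the character $\psi=\chi_{\alpha[1]}\chi_\beta$. The group $H$ is a free product of two groups of order two. So $\mathrm H^1(H,\psi)$ is $k$ if $\psi$ is $-1$ on both generators, and zero otherwise. The first case means that $\chi_\alpha=\chi_\beta$.
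\end{proof}

In particular the isomorphism of Lemma~\ref{Rectangles}(1) lifts to an isomorphism $X_\alpha[1]\cong X_{\alpha[1]}$, which we fix.

For curves $\gamma,\delta$, let $V(\gamma,\delta)$ be the space of maps $v\colon RX_\gamma\to RX_{\delta[1]}$ such that $v(g)=0$ unless $g\ell_\delta$ crosses $\ell_\gamma$. By \eqref{functions} it has a basis indexed by the crossings. The basis vector of $x=H_\gamma gH_\delta$ is $\xi_x=e_{\gamma,g\delta[1]}$, which is well defined up to sign.

\begin{Proposition}\label{Ext}
Curves in different $G$-orbits give non-isomorphic indecomposable objects.

If $\gamma$ and $\delta$ are not opposite, then $R$ identifies $\Ext^1_\C(X_\gamma,X_\delta)$ with $V(\gamma,\delta)$.

If they are opposite, then $R$ maps this space onto $V(\gamma,\delta)\oplus k\cdot\mathrm{id}$. The elements with image outside $V(\gamma,\delta)$ are isomorphisms, and the kernel is spanned by the class of the almost split triangle.
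\end{Proposition}

\begin{proof}
If $\langle\ell,m,\ell\rangle=1$, then $m=\ell$. So $v\mapsto v(1)$ is an algebra homomorphism on the endomorphisms of $RX_\gamma$. It vanishes on the maps which factor through a curve in another orbit. An element of its kernel takes each summand $R_q$ to summands $R_{q'}$ with $q'>q$, so it is nilpotent on each finite-dimensional space $RX_\gamma(p)$. Hence $RX_\gamma$ has no non-trivial idempotents. This proves the first assertion, and shows that $v(1)\neq0$ characterises the automorphisms.

The rest follows from \eqref{functions} and Lemma~\ref{Full}, once we identify the kernel in the opposite case. There $X_\delta=X_\gamma[1]$ is the Auslander--Reiten translate of $X_\gamma$. The almost split class is killed by $R$, since $X_\gamma$ is not a summand of any $L_p$.
\end{proof}

Thus $\dim\Ext^1_\C(X_\gamma,X_\delta)=\Int(\gamma,\delta)$, which is the formula of \cite{QZ}.

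\subsection{Jacobian algebras}

Let $T$ be a tagged triangulation and $X_T=\bigoplus_{t\in T}X_t$. By Proposition~\ref{Ext} this object is basic and rigid. It has as many summands as $X_{T_0}$, so it is cluster tilting \cite{AIR}, and flips correspond to mutations. Now $T$ is connected to $T_0$ by flips \cite{FST}, and flips correspond to mutations of quivers with potential \cite{L}. So by \cite{KY} the algebra $\End_\C(X_T)$ is the Jacobian algebra $J(T)$.

The functor $F=\Hom_\C(X_T[-1],-)$ induces an equivalence from $\C/\add X_T$ to $\operatorname{mod}J(T)$ \cite{KR1}. Put $M(\gamma)=FX_\gamma$. This module is zero for $\gamma\in T$, projective for $\gamma\in T[-1]$ and injective for $\gamma\in T[1]$. For $T=T_0$, Lemma~\ref{Rectangles}(1) shows that it is induced from the string module with one basis vector for each edge crossed by $\ell_\gamma$. So the $X_\gamma$ are the usual string objects.

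\section{Extensions for the Jacobian algebra}

Let $T$ be any tagged triangulation. Write $\mathcal T$ for the set of all lifts of the curves in $T\cup T[-1]$.

\begin{Definition}\label{Obstruct}
Let $\ell$ and $m$ be crossing lines. Let $a,b,c,d$ be their ends in anticlockwise order, where $a$ and $c$ belong to $\ell$. A line \emph{obstructs} $(\ell,m)$ if it has one end in $(b,c]$ and the other in $(d,a]$. A crossing $H_\gamma gH_\delta$ of $(\gamma,\delta)$ is \emph{obstructed} if some $\ell_t$ with $t\in\mathcal T$ obstructs $(\ell_\gamma,g\ell_\delta)$.
\end{Definition}

By the definition of $\prec$, a line $s$ obstructs $(\ell,m)$ if and only if $\langle s,\ell,m^-\rangle=1$.

\begin{Theorem}\label{Jacobian}
Let $\gamma,\delta$ be curves such that $M(\gamma)$ is not projective and $M(\delta)$ is not injective. Let $V_T(\gamma,\delta)$ be the space of those $v\in V(\gamma,\delta)$ which satisfy
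\begin{equation}\label{equations}
\sum_{\substack{h\in H_t\\ \ell_t\text{ obstructs }(\ell_\gamma,\,hg\ell_\delta)}}\chi_t(h)\,v(hg)=0
\end{equation}
for all $g\in G$ and all $t\in\mathcal T$ with $\ell_t\ne\ell_\gamma$. Then
\[
\Ext^1_{J(T)}(M(\gamma),M(\delta))\cong
\begin{cases}
V_T(\gamma,\delta)\oplus k&\text{if $\gamma$ and $\delta$ are opposite,}\\
V_T(\gamma,\delta)&\text{otherwise.}
\end{cases}
\]
More precisely, $F$ takes the triangle with class $\xi\in\Ext^1_\C(X_\gamma,X_\delta)$ to a short exact sequence if and only if $R\xi\in V_T(\gamma,\delta)$. Every extension of modules comes from a unique such $\xi$.
\end{Theorem}

\begin{proof}
Consider a triangle $X_\delta\to E\to X_\gamma\xrightarrow{\xi}X_\delta[1]$. Its image under $F$ is short exact if and only if $F\xi=0$ and $F(\xi[-1])=0$. This means that
\begin{equation}\label{vanish}
\xi f=0\quad\text{for all }f\colon X_t\to X_\gamma\text{ with }t\in T\cup T[-1].
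\end{equation}
We obtain a linear map from the space of such $\xi$ to $\Ext^1_{J(T)}(M(\gamma),M(\delta))$. It is surjective, since every short exact sequence lifts to a triangle \cite[Lemma 3.1]{P}. Summands in $\add X_T$ of the end terms are removed by pullback and pushout. It is also injective. Indeed, a splitting lifts to a map $X_\gamma\to E$ whose composite with $E\to X_\gamma$ is the identity modulo $\add X_T$, hence invertible.

By hypothesis, neither $\gamma$ nor $\delta[1]$ is a curve between punctures belonging to $T\cup T[-1]$; recall that $[2]$ fixes such curves. So by Lemma~\ref{Full}, $R$ is bijective on the maps from $X_t$ to $X_\gamma$ and to $X_{\delta[1]}$. Put $v=R\xi$. Then \eqref{vanish} says that $v\,e_{t,\gamma}=0$ for all $t\in\mathcal T$. An isomorphism does not satisfy \eqref{vanish}, because $M(\gamma)\neq0$. So by Proposition~\ref{Ext} we may assume that $v\in V(\gamma,\delta)$.

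If $\ell_t=\ell_\gamma$, then $\chi_t\ne\chi_\gamma$, and $e_{t,\gamma}=0$. Let $\ell_t\neq\ell_\gamma$. Then $K=H_t\cap H_\gamma$ has order at most two. If $e_{t,\gamma}\ne0$, formula \eqref{convolution} gives
\[
|K|\,(v\,e_{t,\gamma})(g)=\sum_{h\in H_t}\langle\ell_t,\ell_\gamma,hg\ell_\delta^-\rangle\,\chi_t(h)\,v(hg),
\]
which is the left-hand side of \eqref{equations}. If $e_{t,\gamma}=0$, there are two possibilities. Either $\ell_t\not\leadsto\ell_\gamma$, and the sum is empty. Or $\chi_t$ and $\chi_\gamma$ differ on $K$, and its terms cancel in pairs. So \eqref{vanish} is equivalent to $v\in V_T(\gamma,\delta)$. The extra summand $k$ is the kernel of $R$.
\end{proof}

\begin{Remark}\label{Decouple}
If no arc of $T$ joins two punctures, each equation has at most two terms. If $T$ is admissible, then moreover each $t\in\mathcal T$ which ends at a puncture occurs with both tags. Adding and subtracting the two equations, we see that $V_T(\gamma,\delta)$ is then spanned by the $\xi_x$ with $x$ unobstructed.
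\end{Remark}

\section{Extensions in the cluster category and a dimension formula}

For a crossing $x$ of $(\gamma,\delta)$, let $E_x$ be the object of its smoothing. In the notation of Definition~\ref{Crossing}, it is $X_{AB}\oplus X_{CD}$ in case (1) and $X_{AB}$ in case (2).

\begin{Theorem}\label{Triangles}
Let $\gamma$ and $\delta$ be curves, not necessarily distinct. For each crossing $x$ of $(\gamma,\delta)$ there is a non-split triangle
\[
X_\delta\longrightarrow E_x\longrightarrow X_\gamma\xrightarrow{\ \eta_x\ }X_\delta[1]
\]
such that the following hold.

{\rm(1)} If the curves are not opposite, the $\eta_x$ form a basis of $\Ext^1_\C(X_\gamma,X_\delta)$. If they are opposite, the $\eta_x$ form a basis together with the almost split class and an isomorphism $X_\gamma\to X_\delta[1]$.

{\rm(2)} If $x$ is at a puncture, then $R\eta_x=\xi_x$. Otherwise, for one of the two labellings in Definition~\ref{Crossing}(1), $R\eta_x$ is a combination of the vectors $\xi_y$ of the crossings of $\ell_\gamma$ with the lines $h\ell_\delta$, $h\in H_{AD}$.
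\end{Theorem}

Applied to $(\delta,\gamma)$, the theorem gives the triangle of the other smoothing. We prove it in Section~\ref{Proof}, after drawing its consequences.

\begin{Remark}
A segment $\alpha$ of a smoothing may have punctures in its interior. Then $X_\alpha$ decomposes along with the representation of the stabiliser of $\ell_\alpha$ induced from $\chi_\alpha$. For example, a loop at a boundary point around one puncture gives the sum of the two tagged arcs inside it.
\end{Remark}

Let $T$ be admissible. The lines of its lifts cut $\widetilde S$ into ideal triangles. Following \cite{CS}, we call a crossing a \emph{$3$-cycle crossing} if it lies in a triangle in which one line ends at a vertex and the other crosses the two edges at that vertex.

\begin{Corollary}\label{Dimension}
Let $T$ be a tagged triangulation and $J=J(T)$. Let $M=M(\gamma)$ and $N=M(\delta)$, where $\gamma,\delta\notin T$.

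{\rm(1)} If $M$ is not projective and $N$ is not injective, the unobstructed crossings $x$ of $(\gamma,\delta)$ give linearly independent extensions $0\to N\to FE_x\to M\to0$.

{\rm(2)} If $T$ is admissible, the extensions of the unobstructed crossings form a basis of $\Ext^1_J(M,N)$. If the curves are opposite, the almost split sequence has to be added.

{\rm(3)} If $T$ is admissible and $\kappa$ is the number of $3$-cycle crossings of $\gamma$ and $\delta$, then
\[
\dim\Ext^1_J(M,N)+\dim\Ext^1_J(N,M)=\Int(\gamma,\delta)-\kappa .
\]
\end{Corollary}

\begin{proof}
Fix a crossing $x$, with lines $\ell,m$ and ends $a,b,c,d$ as in Definition~\ref{Obstruct}.

(1) Let $x$ be unobstructed. By Theorem~\ref{Jacobian} it is enough to show that every crossing $y\neq x$ which occurs in $R\eta_x$ is unobstructed. By Theorem~\ref{Triangles}(2), such a $y$ exists only if $A$ and $D$ are punctures. We label the ends so that $a$ lies beyond $A$. Then $y$ is the crossing of $\ell$ with $\tau^jm$, where $\tau=\sigma_D\sigma_A$ and $j\ge1$. The ends $b',d'$ of $\tau^jm$ satisfy $b<b'<c<d'<d$.

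Suppose that $\ell_t$ has ends in $(b',c]$ and $(d',a]$. If the second end is in $(d,a]$, then $\ell_t$ obstructs $x$. So it is in $(d',d]$. The line $\tau^{j-1}m$ crosses $\ell$, and hence so does $\tau^{-j}m=\sigma_A\tau^{j-1}m$. Thus $\tau^{-j}d\in(d,a)$. Then $\tau^{-j}\ell_t$ has ends in $(b,c)$ and $(d,a)$, and it obstructs $x$. This is a contradiction.

(2) If $M$ is projective, then $\ell$ is the line of an element of $\mathcal T$. If $N$ is injective, then so is $m^+$. In these cases every crossing is obstructed and the curves are not opposite, so the claim holds. Otherwise apply (1), Theorem~\ref{Jacobian} and Remark~\ref{Decouple}.

(3) In terms of the edges of the lifted triangulation, $x$ is obstructed for $(\gamma,\delta)$ if and only if some edge has its ends in
\[
(b,c]\times(d,a]\quad\text{or}\quad[b,c)\times[d,a).
\]
It is obstructed for $(\delta,\gamma)$ if and only if some edge has its ends in
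\[
(a,b]\times(c,d]\quad\text{or}\quad[a,b)\times[c,d).
\]
Consider a triangle containing $x$. Up to relabelling and exchanging the curves, there are three cases.

\emph{Both lines cross one of its edges.} This edge obstructs $x$ in one direction. An edge obstructing $x$ in the other direction would cross it.

\emph{Its vertices are $a$, $b$ and $u\in(c,d)$.} The edge $bu$ obstructs $x$ for $(\delta,\gamma)$. An edge obstructing $x$ for $(\gamma,\delta)$ would cross $bu$ or $au$.

\emph{Its vertices are $a$, $u\in(b,c)$ and $u'\in(c,d)$.} This is a $3$-cycle crossing. The edges $au$ and $au'$ obstruct it in the two directions.

So a $3$-cycle crossing contributes to neither space, and every other crossing contributes to exactly one. For opposite curves each space also contains an almost split sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{Triangles}}\label{Proof}

We first compute the cone of the map which rotates a segment about one of its ends. This settles the crossings at punctures. For any other crossing we compose two rotations about one of the four ends and apply the octahedral axiom. Finally we show that the $\eta_x$ are triangular with respect to the $\xi_x$.

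\subsubsection{Rotations}

Let $O,N,N'$ be nodes, and let the rays from $O$ through $N$ and $N'$ end at $u$ and $w$. We call $(O;N,N')$ a \emph{turn} in either of two cases:
\begin{itemize}
\item $O\in\Z$ and $O<u<w<O+1$;
\item $O$ is a puncture, and $w$ and $w^+$ lie in $(u,\sigma_Ou)$.
\end{itemize}
Its \emph{rotation} is a map $r\colon X_{ON}\to X_{ON'}$ with $Rr=e$. By Lemma~\ref{Full} this determines $r$, unless all three nodes are punctures. In that case we choose $z\in\Z\cap(u,w)$, and let $r$ be the composite of the rotations $X_{ON}\to X_{Oz}\to X_{ON'}$. By \eqref{Mackey} we have $Rr=e$. For $z<z'$ both composites equal the one through $X_{Oz}\to X_{Oz'}$, so $r$ does not depend on $z$. The shift of a rotation is a rotation, up to sign.

\begin{Lemma}\label{Rotation}
The rotation of a turn lies in a triangle
\[
X_{ON}\xrightarrow{\ r\ }X_{ON'}\xrightarrow{\ \pi\ }X_{N[1]N'}\xrightarrow{\ \theta\ }X_{ON}[1].
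\]
The triangle can be chosen so that $R\pi\in k^*e$. It can also be chosen so that $R\theta\in k^*e$.
\end{Lemma}

\begin{proof}
If one of the nodes lies in $\Z$, apply Lemma~\ref{Staircase} and rotate the triangle. For $(z,A,B)$ take $(O,N,N')$ if $O\in\Z$, otherwise $(N,N'[-1],O)$ if $N\in\Z$, and otherwise $(N',O,N[1])$.

Now let all three nodes be punctures. Put $N_1=N'$, $N_2=O$ and $N_3=N$; these are in anticlockwise order. Let $\sigma_i$ be the lift to $\mathbb R$ of the half-turn about $N_i$ whose square is translation by $1$.

\emph{Step 1: a point of $\Z$.} Suppose that $z\in\Z$ satisfies $\sigma_3\sigma_2\sigma_1z<z+1$. With $w_i=\sigma_iz$, this says that $\sigma_2w_1<w_3$. It follows that
\begin{equation}\label{good}
z<w_1<\sigma_2^{-1}w_3<w_2<w_3<z+1 .
\end{equation}
So the geodesic from $w_1$ to $w_3$ separates $N_2$ from $z$, and this forces $N_1,N_2,N_3$ to be in anticlockwise order.

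We show that such a $z$ exists. The axis of a product of two half-turns passes through both centres. As the $N_i$ are not collinear, $g=\sigma_3\sigma_2\sigma_1$ is neither trivial nor a half-turn in $G$. So it is hyperbolic, and its translation number on $\mathbb R$ is an integer. For an end $u$ of the line $N_1N_2$ we have $u+1<gu<u+2$, so this number is $1$ or $2$. Since $\sigma_1\sigma_2\sigma_3=g^{-1}+3$, one of $g$ and $\sigma_1\sigma_2\sigma_3$ has translation number $1$. It moves the points on one side of its axis by less than $1$, and these include a point of $\Z$. If it were $\sigma_1\sigma_2\sigma_3$, the previous paragraph would put $N_3,N_2,N_1$ in anticlockwise order. So it is $g$.

\emph{Step 2: the cone.} Consider the rotations about $z$,
\[
U_1=X_{zN_1}\xrightarrow{\ f_1\ }U_2=X_{zN_2[1]}\xrightarrow{\ f_2\ }U_3=X_{zN_3}.
\]
Formula \eqref{Mackey} for $f_2f_1$ has two terms. The term of $h=\sigma_{N_2}$ requires $(z,w_1)\prec(\sigma_2^{-1}w_3,w_2)$, which is false by \eqref{good}. So $f_2f_1$ is a rotation too. Lemma~\ref{Staircase} and the octahedral axiom give a triangle
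\[
X_{N_1[1]N_2[1]}\to X_{N_1[1]N_3}\to X_{N_2N_3}\to X_{N_2N_1}.
\]
Its last map is the composite of the maps $X_{N_2N_3}\to U_2[1]=X_{N_2z^-}\to X_{N_2N_1}$ from the triangles of $f_2$ and $f_1[1]$. This is a non-zero multiple of $r$. Hence $\cone(r)\cong X_{N[1]N'}$.

\emph{Step 3: consecutive rotations compose to zero.} Let $r_3\colon X_{N_3N_1[1]}\to X_{N_3N_2}$ be the rotation about $N_3$. Apply \eqref{Mackey} to its composite with $X_{N_2N_3}\to U_2[1]$. The terms are indexed by $\tau^j$ for $j\ge0$, where $\tau=\sigma_{N_2}\sigma_{N_3}$. A term vanishes unless the line $N_1N_3$ crosses $\tau^j\ell_{zN_2}$.

For $j\ge1$ both ends of $\tau^j\ell_{zN_2}$ lie in $[\sigma_2^{-1}w_3,w_2)$. The ends of the line $N_1N_3$ lie in $(z,w_1)$ and $(w_3,z+1)$. So by \eqref{good} only $j=0$ contributes, and the composite is a multiple of $e$. By \eqref{Mackey} again, the composite $X_{N_1[1]N_3}\to U_1[1]\to U_2[1]$ is a non-zero multiple of $e$. As $R$ is faithful on these maps, the first composite factors through $f_1[1]$. Hence $rr_3=0$.

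\emph{Step 4: the other two maps.} Let $r'\colon X_{ON'}\to X_{N[1]N'}$ and $r''\colon X_{N[1]N'}\to X_{ON}[1]$ be the rotations about $N'$ and $N[1]$. Steps 2 and 3 hold for all tags and for each of the three vertices. So each of $r'$ and $r''$ lies in a triangle with the same objects as that of $r$, and $r'r=0=r[1]r''$. In particular $r''$ factors through $\theta$.

For $Y\in\C$ let $\rk_Y\theta$ be the rank of $\Hom(Y,\theta)$. The sum $\rk_Y\theta+\rk_{Y[-1]}\theta$ depends only on the objects of the triangle, so it is the same for $r''$. Since $\rk_Yr''\le\rk_Y\theta$ for all $Y$, equality holds. Taking $Y=X_{N[1]N'}$, we see that $\theta$ factors through $r''$. By the Krull--Schmidt property, $\theta$ and $r''$ differ by an automorphism of $X_{N[1]N'}$. So we may take $\theta=r''$. Dually, we may take $\pi=r'$.
\end{proof}

\subsubsection{Crossings at a puncture}

Let $\gamma=OA$ and $\delta=O[1]B$ be as in Definition~\ref{Crossing}(2), so that $\delta[1]=OB[1]$. If $A=B[1]$, then $AB$ is a side, and we let $\eta_x$ be the identity. Otherwise $(O;A,B[1])$ is a turn, and we let $\eta_x$ be its rotation. Its cone is $X_{AB}[1]$ by Lemma~\ref{Rotation}. In both cases the middle term is $E_x$ and $R\eta_x=\xi_x$.

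\subsubsection{Crossings away from the punctures}

Let $\gamma=AC$ and $\delta=BD$ be as in Definition~\ref{Crossing}(1). We choose one of the four nodes and call it $O$. The others are then called $N_1,N_2,N_3$, in anticlockwise order after $O$.

If one of the nodes is in $\Z$, choose $O$ so that $N_2\in\Z$. Otherwise regard the four nodes as unit vectors in the hyperboloid model. Since the segments cross, there is a relation
\[
\lambda_AA+\lambda_CC=\lambda_BB+\lambda_DD
\]
with positive coefficients. Choose $O$ so that $\lambda_O$ is maximal.

Replacing $(A,B,C,D)$ by $(C,D,A,B)$ if necessary, we have $O=A$ or $O=D$. Consider the maps
\begin{align*}
X_{AB}&\xrightarrow{\ f\ }X_{AC}\xrightarrow{\ f'\ }X_{AD[1]}&&\text{if }O=A,\\
X_{DA[-1]}&\xrightarrow{\ f\ }X_{DB}\xrightarrow{\ f'\ }X_{DC}&&\text{if }O=D.
\end{align*}
Each is a rotation about $O$, or the identity if its two segments coincide. The outer two segments also form a turn, because the quadrilateral $ABCD$ is convex. We claim that $f'f$ is its rotation.

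\emph{Case 1: $N_2\in\Z$.} Formula \eqref{Mackey} has a single term, so $R(f'f)=e$. This proves the claim unless $O,N_1,N_3$ are all punctures. If they are, $f'f$ is the rotation by definition.

\emph{Case 2: all four nodes are punctures.} Let $d_i$ be the distance from $O$ to $N_i$, and write $\lambda_i=\lambda_{N_i}$. The ray from $O$ through $N_i$ ends at the null vector $n_i=N_i-\exp(-d_i)O$. Thus
\[
\lambda_2N_2=\lambda_1n_1+\lambda_3n_3-\bigl(\lambda_O-\lambda_1\exp(-d_1)-\lambda_3\exp(-d_3)\bigr)O .
\]
The bracket is positive, since $\lambda_O$ is maximal and $d_i>\log2$. So the geodesic from $n_1$ to $n_3$ separates $O$ from $N_2$.

Choose points $z\in(n_1,n_2)$ and $w\in(n_2,n_3)$ of $\Z$, so close to $n_1$ and $n_3$ that the geodesic from $z$ to $w^+$ still separates $O$ from $N_2$. Then $f'f$ is a composite of four rotations, of which the middle two are
\[
X_{Oz}\to X_{ON_2}\to X_{Ow}.
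\]
The terms of \eqref{Mackey} for these two are indexed by $\tau^j$ for $j\ge0$, where $\tau=\sigma_{N_2}\sigma_O$. A term vanishes unless $\ell_{Oz}$ crosses $\tau^j\ell_{Ow^+}$.

The ends of $\tau\ell_{Ow^+}$ are $\sigma_{N_2}w^+\in(z,n_2)$ and $\tau w^+\in(n_2,w^+)$. For larger $j$ they are still closer to $n_2$. All these points lie in $(z,\sigma_Oz)$, so only $j=0$ contributes. Thus the middle two maps compose to the rotation $X_{Oz}\to X_{Ow}$, and the claim follows.

For maps $U\xrightarrow{f}U'\xrightarrow{f'}U''$ and a triangle $U\xrightarrow{f'f}U''\xrightarrow{\pi}Q\xrightarrow{\theta}U[1]$, the octahedral axiom gives triangles
\begin{gather*}
Q[-1]\to U\oplus\cone(f')[-1]\to U'\xrightarrow{\ \pi f'\ }Q,\\
U'\to\cone(f)\oplus U''\to Q\xrightarrow{\ f[1]\theta\ }U'[1];
\end{gather*}
see \cite[Section 1.4]{N}. Use the first if $O=A$ and the second if $O=D$, and compute the cones by Lemma~\ref{Rotation}. In both cases we obtain a triangle
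\[
X_{BD}\to X_{AB}\oplus X_{CD}\to X_{AC}\xrightarrow{\ \eta_x\ }X_{BD}[1].
\]
Choosing $\pi$ or $\theta$ as in that lemma, we have
\begin{equation}\label{eta}
R\eta_x\in k^*\,e_{\beta,\delta[1]}\,e_{\gamma,\beta},\qquad\text{where }\beta=AD[1].
\end{equation}
By \eqref{Mackey} this proves (2).

\subsubsection{Linear independence}

Let $a,b,c,d$ be the ends of the rays from $x$ through $A,B,C,D$. The line $\ell_\beta$ has its ends in $[a,b^-]$ and $[c,d^-]$. So $\langle\ell_\gamma,\ell_\beta,\ell_\delta^-\rangle=1$, and the term of $h=1$ in \eqref{eta} is $\xi_x$.

There are other terms only if $A$ and $D$ are punctures. They come from crossings $y$ of $\ell_\gamma$ with $(\sigma_D\sigma_A)^j\ell_\delta$ for $j\ge1$. This line is a translate of $\ell_\delta$ along $\ell_{AD}$. Together with $\ell_\gamma$ and $\ell_{AD}$ it bounds a triangle which properly contains the triangle $AxD$, and which has the same two angles on $\ell_{AD}$. By the area formula for hyperbolic triangles, its third angle is smaller.

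For a crossing $y$, let $\varphi(y)\in(0,\pi)$ be the anticlockwise angle from the line of $\delta$ to the line of $\gamma$. We have shown that
\[
R\eta_x\in k^*\xi_x+\sum_{\varphi(y)<\varphi(x)}k\,\xi_y
\]
for every crossing $x$. So the $R\eta_x$ form a basis of $V(\gamma,\delta)$. In particular the triangles are non-split, and (1) follows from Proposition~\ref{Ext}. This proves Theorem~\ref{Triangles}. \hfill$\Box$

\section{Example}\label{Example}

Let $S$ be the twice-punctured digon. Then $G$ is infinite dihedral, and we draw $\widetilde S$ as a horizontal strip. The punctures $P_i$ lie on its central axis, with marked points $u_i$ above and $w_i$ below. The indices $i\in\mathbb Z$ increase to the right, and $\sigma_{P_j}$ exchanges $u_i$ and $w_{2j-i}$. Call $i-j$ the \emph{slope} of the line $u_iw_j$. Let
\[
T=\{P_0P_1,\ P_0u_0,\ P_0u_1,\ P_1u_1,\ P_1u_2\},
\]
with all tags $+1$. The lines of $T$ are the axis and the lines of slopes $0$ and $2$. Those of $T[-1]$ are the axis and the lines of slopes $-2$ and $0$, with all tags $-1$.

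Fix $n\ge1$, and let $\gamma=u_{n+1}w_{-n}$ and $\delta=u_{-n}w_{n+1}$. Their slopes are odd, so their modules are neither projective nor injective. The group $G$ permutes the lines $m_j=u_{j-n}w_{j+n+1}$ simply transitively, and the half-turns take $m_0=\ell_\delta$ to the $m_j$ with $j$ odd. The line $m_j$ crosses $\ell_\gamma$ if and only if $|j|\le2n$. So there are $4n+1$ crossings, with coordinates $v_{-2n},\dots,v_{2n}$. By Theorem~\ref{Triangles}(2), each $\eta_x$ is a multiple of a coordinate vector.

The axis obstructs every pair $(\ell_\gamma,m_j)$. A line $u_iw_{i'}$ which obstructs such a pair has slope of absolute value at least $2n+1$, so it does not belong to $\mathcal T$. Hence \eqref{equations} consists of the two equations given by $P_0P_1$ and its shift:
\[
\sum_jv_j=0,\qquad\sum_j(-1)^jv_j=0 .
\]
Therefore
\[
\dim\Ext^1_{J(T)}(M(\gamma),M(\delta))=4n-1,
\]
and none of the $4n+1$ triangles of Theorem~\ref{Triangles} gives a short exact sequence.

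In the other direction, $(m_j,\ell_\gamma)$ is obstructed by $u_iw_i$ whenever
\[
\max(j-n,\,1-n)\le i\le\min(n,\,j+n+1).
\]
Such an $i$ exists for every $|j|\le 2n$, and the lines of slope $0$ occur in $\mathcal T$ with both tags. So $\Ext^1_{J(T)}(M(\delta),M(\gamma))=0$.

At each end of $\gamma$ and $\delta$, one of the two adjacent edges of the triangulation is a side. So there are no $3$-cycle crossings, and yet the two dimensions add up to $\Int(\gamma,\delta)-2$. Thus parts (2) and (3) of Corollary~\ref{Dimension} both fail for this triangulation, although the curves have all their ends on the boundary.

\appendix

\section{Comparison with the generalised cluster category}

We prove Proposition~\ref{Embedding}. The proof uses Lemma~\ref{Rectangles} and the formulas which follow it; these do not depend on the proposition.

\subsection{A quiver with boundary vertices}

The edges of the triangles of the orbifold $S$ are ordinary arcs, folded loops and boundary segments. Define a quiver $Q'$ with one vertex for each ordinary arc and each boundary segment. A folded loop has two vertices, one for each of the tagged arcs it represents. For an edge $\epsilon$, let $s_\epsilon$ be its idempotent, or the difference of its two idempotents.

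For a corner of a triangle, going anticlockwise from $\epsilon$ to $\epsilon'$, draw an arrow from each vertex of $\epsilon$ to each vertex of $\epsilon'$. We identify the corner with the sum of these arrows. At each marked point add an \emph{outer arrow} from the last boundary segment to the first. As in \cite{DL} for polygons, put
\[
W'=\sum_{\Delta}W_\Delta-\sum_zW_z .
\]
Here $W_\Delta$ is the product of the three corners of the triangle $\Delta$. The term $W_z$ is the product of the corners at the marked point $z$ and its outer arrow, with $s_\epsilon$ inserted between consecutive corners. Deleting the boundary vertices leaves the quiver with potential $(Q,W)$ of $T_0$; compare \cite{QZ}. The opposite convention for the arrows amounts to reversing the orientation of $S$.

Let $\Gamma$ be the Ginzburg dg algebra of $(Q,W)$. Define $\Gamma'$ in the same way from $(Q',W')$, but omit the duals of the outer arrows and the loops of degree $-2$ at the boundary vertices. If $\iota$ is the sum of the boundary idempotents, then $\Gamma=\Gamma'/\Gamma'\iota\Gamma'$.

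As a graded right module, $\Gamma'\iota\Gamma'$ is a sum of shifts of summands of $\iota\Gamma'$: cut each path at its first boundary vertex. It is also bounded above, so it lies in the localising subcategory generated by $\iota\Gamma'$. By the localisation theorem \cite[Chapter 4]{N}, $\per\Gamma$ is the idempotent completion of $\per\Gamma'/\operatorname{thick}(\iota\Gamma')$. See also \cite{KaY}.

\subsection{The functor}

Identify $L_p$ with $L_{\rho p}$. Fix a lift of each triangle of $S$ and a lift $p_\epsilon$ of each edge. For a folded loop, take $p_\epsilon$ on the chosen lift of its triangle. Then $L_{p_\epsilon}$ is the sum of the objects of the two tagged arcs, and the half-turn acts on it as $s_\epsilon$.

Each triangle of $\widetilde S$ is a translate of a chosen one in a unique way. This identifies $L_p$, for each of its edges $p$, with some $L_{p_\epsilon}$. The identifications given by the two triangles at $p$ differ by $s_\epsilon$.

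Send a corner at $z$ to the map given by the corresponding inequality $(z,u)\le(z,u')$. Send the outer arrow to the map given by $(z,z^-+1)\le(z^+,z+1)$. Both cycles through a corner $p\le p'$ lift to chains from $p$ to $\rho p$. So both terms of the derivative of $W'$ with respect to that corner are sent to the map given by $p'\le\rho p$. We obtain a representation of $H^0\Gamma'$, and hence a triangle functor
\[
\per\Gamma'\to K^b(\operatorname{proj}H^0\Gamma')\to\mathcal D .
\]
It kills $\iota\Gamma'$, so it induces a functor on $\per\Gamma$.

Let $(a,c)$ be an inner edge, the diagonal of the quadrilateral $a<b<c<d$. Consider the standard resolution \cite{KY} of the simple $\Gamma'$-module at this edge, or of the sum of the two simple modules for a folded loop. Its image is the complex
\[
L_{(a,c)}\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}L_{(a,d)}\oplus L_{(b,c)}\xrightarrow{\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)}L_{(c,d)}\oplus L_{(b,a+1)}\xrightarrow{\left(\begin{smallmatrix}1&1\end{smallmatrix}\right)}L_{(c,a+1)} .
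\]
The entries of the middle map are second derivatives of $W'$. The positive ones come from the two triangles, and the negative ones from the two ends of the edge. The complex is the splice at $L_{(b,d)}$ of two sequences \eqref{MV}, so it is acyclic. Thus the functor kills the simple $\Gamma$-modules at all vertices.

\subsection{Full faithfulness}

In $H^0\Gamma$, the product of two consecutive corners of a triangle is zero. So $H^0\Gamma$ is spanned by the idempotents and by the products of successive corners around a marked point. In such a product the $s_\epsilon$ are inserted between the corners, and a further $s_\epsilon$ is allowed at either end.

For lifts $p,q$ of inner edges, $p\prec q$ holds exactly when $p\le q$ and they have a coordinate in common. By Lemma~\ref{Rectangles}(1), our spanning set is therefore sent to a basis of $\End_{\mathcal D}(X_{T_0})$. Hence $H^0\Gamma\cong\End_{\mathcal D}(X_{T_0})$. This algebra is finite-dimensional and its arrow ideal is nilpotent. So the simple modules at the vertices generate the finite-dimensional derived category of $\Gamma$, and we obtain a triangle functor $\Phi\colon\C\to\mathcal D$.

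Let $X$ be the canonical cluster tilting object. Then $\Phi$ is bijective on $\Hom(X,X)$. Also $\Hom(\Phi X,\Phi X[1])=0$, since edges do not cross. We conclude by the argument of \cite{KR2}. Every object $Y$ is the cone of a map in $\add X$, so $\Phi$ is bijective on $\Hom(X,Y)$. Applying this to all shifts of $Y$, and using the five lemma in the first variable, we see that $\Phi$ is fully faithful. The same argument shows that completing $\Gamma$ does not change $\C$.

Finally, we show that $L_p$ lies in the image, by induction on the number of edges crossed by $p$. If there are none, $p$ is an edge. Otherwise let $q$ be the first edge crossed, and consider the quadrilateral with diagonals $p$ and $q$. By \eqref{MV} there is a triangle with end terms $L_q$ and $L_p$ whose middle term is given by two opposite edges of the quadrilateral. Both cross fewer edges than $p$ does. This proves Proposition~\ref{Embedding}. \hfill$\Box$

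\end{document}
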